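\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathcal C}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\eps}{\varepsilon}
\title{Length and Complexity of State Conversion by\\ Elementary Thermal Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that converting one state of a $d$-level system into another by
elementary thermal operations can require at least $2^{(d-9)/4}$ steps, even
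for randomized protocols. Deciding convertibility, to a precision given in
binary, is PSPACE-complete under polynomial-time Turing reductions. Unless the
polynomial hierarchy collapses, these operations therefore have no efficiently
checkable analogue of thermomajorization.
\end{abstract}

\section{Introduction}

Fix a strictly positive probability vector $g$ on $d$ levels, the Gibbs
distribution. A \emph{state} is a probability vector $p$ on the same levels.
For levels $a\ne b$ with $g_a\ge g_b$, the \emph{$\beta$-swap} $\beta_{ab}$
acts by
\[
 (p_a,p_b)\longmapsto
 \Bigl(\bigl(1-\tfrac{g_b}{g_a}\bigr)p_a+p_b,\ \tfrac{g_b}{g_a}\,p_a\Bigr)
\]
and fixes the other coordinates. An \emph{elementary thermal operation} is a
convex combination of the identity and one $\beta$-swap. These are exactly the
stochastic maps that preserve $g$ and act on at most two levels.

Let $\CC_m(p)$ be the convex hull of the states obtained from $p$ by at most
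$m$ $\beta$-swaps, and put $\CC(p)=\bigcup_m\CC_m(p)$. Every random mixture of
protocols with at most $m$ elementary operations sends $p$ into $\CC_m(p)$. We
call $p$ \emph{convertible} to $q$ if $q\in\CC(p)$. Let $\ell(d)$ be the least
$m$ such that $\CC(p)=\CC_m(p)$ for all $g$ and $p$ on $d$ levels.

Lostaglio, Alhambra, and Perry~\cite{LAP} introduced this model and proved
that
\begin{equation}\label{eq:LAP}
 \CC(p)=\CC_{d!}(p).
\end{equation}
Son and Ng~\cite{SN} sharpened the bound, solved the case $d=3$, and found an
efficient test for a special class of initial states. Hack and
Mendl~\cite{HM} showed that $d$ swaps suffice when all Gibbs weights except the
smallest are equal. The general bounds remain of factorial type. Two
neighbouring models are better understood. Conversion by arbitrary thermal
operations is decided in polynomial time by thermomajorization~\cite{RSS,HO}.
For Markovian thermal processes there is a complete criterion~\cite{LK}, and
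the extreme states are reached by two-level steps without
repetition~\cite{Son}. For elementary thermal operations, Son and
Ng~\cite[Section~2.2 and Table~1]{SN} record that no efficient criterion is
known. To our knowledge, no hardness result and no superpolynomial lower bound
on $\ell(d)$ has been proved.

\subsection{Main results}

Our first result excludes every polynomial replacement for \eqref{eq:LAP}.

\begin{theorem}\label{thm:length}
For every $d\ge6$,
\[
 \ell(d)\ge 2^{(d-9)/4}.
\]
\end{theorem}

The \emph{conversion problem} has as input rational vectors $g,p,q$ and a
rational $\delta>0$, all in binary. An algorithm must accept if $q\in\CC(p)$,
and reject if the $\ell^1$-distance from $q$ to $\CC(p)$ exceeds $\delta$.

\begin{theorem}\label{thm:pspace}
The conversion problem is solvable in polynomial space, and is PSPACE-hard
under polynomial-time Turing reductions. In particular, deciding exactly
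whether $q\in\CC(p)$ is PSPACE-hard.
\end{theorem}

This answers the question of an efficient criterion in the negative, even if
the criterion may consist of exponentially many inequalities.

\begin{corollary}\label{cor:laws}
Unless $\PSPACE=\mathrm P^{\mathrm{NP}}$, neither convertibility nor
non-convertibility of rational states has certificates of polynomial size that
can be checked in polynomial time.
\end{corollary}

Indeed, certificates of either kind would let an NP oracle solve the conversion
problem. A complete family of monotones, each with a short description and
comparable in polynomial time, would certify non-convertibility.

Our examples have nearly equal Gibbs weights, and they use exponentially fine
precision. We do not address conversion up to a fixed error, and the gap
between Theorem~\ref{thm:length} and \eqref{eq:LAP} remains.

\subsection{Proof outline}

When $g$ is nearly uniform, a $\beta$-swap is nearly a transposition.
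Maximizing a suitable linear function over $\CC(p)$ then becomes a sorting
problem, in which the cost of a swap depends both on the two tokens and on
their positions. Costs that depend on only one of these have been studied
in~\cite{Token,FM}.

We place the positions at widely separated scales. An optimal schedule must
then pass one token at a time back and forth across the middle. The sequence of
these tokens is a word, and each finer scale rewrites it by a rule that we
control. Four scales suffice to replace every occurrence of a letter by four,
which gives Theorem~\ref{thm:length}. Further rules count letters between
brackets, and with them we evaluate a quantified Boolean formula. Evaluating a
formula along an exponentially long list of assignments is a standard device
for compressed words; see~\cite{MS}.

\section{From thermal operations to sorting}\label{sec:sorting}

This section deduces both theorems from a statement about transpositions.

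\subsection{The sorting problem}

A \emph{sorting instance} consists of $d\ge2$ distinct integers, called
\emph{tokens}, cells $1,\dots,d$ at integer positions $0<X_1<\dots<X_d$, and
two bijections $\pi_0,\pi_1$ from tokens to cells. Swapping tokens $a,b$ that
lie in cells $\mu,\nu$ costs
\[
 |a-b|\,(X_\mu-X_\nu)^2 .
\]
We call $|a-b|$ the \emph{difference} of the swap. A \emph{schedule} is a
sequence of swaps leading from $\pi_0$ to $\pi_1$, and $\OPT$ is the least cost
of a schedule. An optimal schedule repeats no arrangement, so it has fewer than
$d!$ swaps.

\begin{proposition}\label{prop:sorting}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $d\ge6$ there is an instance with $d$ tokens in which every
optimal schedule has at least $2^{(d-9)/4}$ swaps.
\item Computing $\OPT$ is PSPACE-hard.
\end{enumerate}
\end{proposition}

Its proof occupies Sections~\ref{sec:relays}--\ref{sec:programs}.

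\subsection{Nearly uniform Gibbs weights}

Given an instance, let $\tau$ be the largest absolute value of a token, and put
\[
 X=X_d,\qquad L=d!,\qquad \eps=\frac1{200(\tau LX)^2}.
\]
Index the levels by the tokens, and set
\[
 g_t=1+\eps t,\qquad p_t=g_tX_{\pi_0(t)},\qquad
 F(q)=\sum_tX_{\pi_1(t)}q_t .
\]
We leave $g$ and $p$ unnormalized: scaling $g$ changes nothing, and scaling $p$
only scales $\CC(p)$. Finally, let
\[
 \Phi(\pi)=\sum_t tX_{\pi(t)}^2,\qquad
 F_0=\sum_\mu X_\mu^2+\frac\eps2\bigl(\Phi(\pi_0)+\Phi(\pi_1)\bigr).
\]

\begin{lemma}\label{lem:expansion}
The maximum of $F$ on $\CC(p)$ is within $\eps/8$ of $F_0-\frac\eps2\OPT$. If a
sequence of at most $L$ $\beta$-swaps attains this maximum, then the
corresponding token swaps form an optimal schedule.
\end{lemma}

\begin{proof}
Consider a sequence of at most $L$ $\beta$-swaps, and perform the corresponding
token swaps starting from $\pi_0$. When the arrangement is $\pi$, write the
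state as $q_t=g_tY_{\pi(t)}$. Initially $Y_\mu=X_\mu$. Suppose that $a>b$ are
swapped, with $a$ moving from cell $\mu$ to cell $\nu$. Then only $Y_\nu$
changes, and it increases by
\[
 \eta\,(Y_\mu-Y_\nu),\qquad
 \eta=1-\frac{g_b}{g_a}=\frac{\eps(a-b)}{1+\eps a}.
\]
We have $0<\eta\le4\eps\tau$ and $|\eta-\eps(a-b)|\le4\eps^2\tau^2$. Hence
$0\le Y_\mu\le X$ and $|Y_\mu-X_\mu|\le4\eps\tau LX$ throughout. Each increment
is therefore within $20\eps^2\tau^2LX$ of $\eps(a-b)(X_\mu-X_\nu)$.

If the final arrangement is $\pi$, then $F(q)$ is within
$5\eps\tau L^2X^2\le1/40$ of
\[
 \sum_tX_{\pi_1(t)}X_{\pi(t)}
 =\sum_\mu X_\mu^2-\frac12\sum_t\bigl(X_{\pi_1(t)}-X_{\pi(t)}\bigr)^2 .
\]
The subtracted term is at least $1$ unless $\pi=\pi_1$. Thus every schedule of
length at most $L$ beats every such sequence that ends elsewhere.

Now let $\pi=\pi_1$. Up to an error of at most $24\eps^2(\tau LX)^2<\eps/8$,
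\[
 F(q)=\sum_\mu X_\mu^2+\eps\Phi(\pi_1)
 +\eps\sum_{\text{swaps}}(a-b)X_\nu(X_\mu-X_\nu).
\]
Substitute
\[
 2X_\nu(X_\mu-X_\nu)=-(X_\mu-X_\nu)^2-(X_\nu^2-X_\mu^2).
\]
Since $(a-b)(X_\nu^2-X_\mu^2)$ is the change in $\Phi$, the second terms
telescope. So $F(q)$ is within $\eps/8$ of $F_0-\frac\eps2\,\mathrm{cost}$.
Costs are integers, and the lemma follows from \eqref{eq:LAP}.
\end{proof}

\subsection{The two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:length}, assuming
Proposition~\ref{prop:sorting}]
Take the instance from part~(a), and let $q$ maximize $F$ on $\CC(p)$. If
$q\in\CC_m(p)$ with $m\le L$, then some sequence of at most $m$ $\beta$-swaps
also attains the maximum. By Lemma~\ref{lem:expansion} it is an optimal
schedule, so $m\ge2^{(d-9)/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}, assuming
Proposition~\ref{prop:sorting}]
By \eqref{eq:LAP} and Carath\'eodory's theorem, each point of $\CC(p)$ is a
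convex combination of $d$ states, each obtained by at most $d!$ $\beta$-swaps.
A nondeterministic machine guesses the weights, and then guesses the swaps one
at a time, keeping a counter and a rounded state. Stochastic maps do not expand
$\ell^1$-distances, so polynomially many digits keep the total error below
$\delta/4$. The machine accepts if its result is within $\delta/2$ of $q$.
Savitch's theorem~\cite{Savitch} gives a deterministic algorithm in polynomial
space.

For hardness we use the following result~\cite[Section~4.3]{GLS}. Suppose that
a convex body is given by a weak membership oracle, together with an inscribed
ball and a containing ball. Then the maximum of a rational linear function on
it can be approximated in oracle-polynomial time, to any additive error given
in binary.

The data $g,p,F$ built from a sorting instance have polynomial size. Regard
$\CC(p)$ as a body in $\mathbb R^{d-1}$ by dropping one coordinate. The ratios
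$p_t/g_t$ are distinct, so $\beta_{ab}p-p$ is a nonzero multiple of $e_a-e_b$.
With $a$ the largest token, $p$ and the points $\beta_{ab}p$ thus span a
full-dimensional rational simplex in $\CC(p)$. This provides the inscribed
ball. A solver for the conversion problem is a weak membership oracle. We can
therefore find $\max F$ to within $\eps/16$, and Lemma~\ref{lem:expansion} then
determines the integer $\OPT$.
\end{proof}

\section{Programs and relays}\label{sec:relays}

We now describe a rule for rewriting words, and build sorting instances whose
optimal schedules are forced to apply it.

\subsection{Rewriting programs}

A \emph{word} is a sequence of integers $u=(u_0,\dots,u_N)$ with $N$ odd. Put
\[
 s_i=u_{i-1}+u_i\qquad(1\le i\le N).
\]
An \emph{instruction} consists of a parity, two boundary signs, an even integer
$\theta$ called the \emph{threshold}, a positive integer $B$ called the
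\emph{scale}, and an integer $\lambda\ge10$. Its two tokens and its penalty are
\[
 t_\pm=\frac\theta2\pm B,\qquad \gamma=\frac{2B}{\lambda^2-1}.
\]

Let $I$ be the set of integers in $[0,N+1]$ of the given parity, and let
$I^\circ$ be $I$ without its first and last elements. A \emph{signing} is a map
$\sigma:I\to\{\pm1\}$ whose first and last values are the boundary signs. A
\emph{switch} is a pair $i,i+2\in I$ with $\sigma_i\ne\sigma_{i+2}$, and
$\sw(\sigma)$ counts the switches. The \emph{score} of $\sigma$ is
\begin{equation}\label{eq:score}
 \sum_{i\in I^\circ}\sigma_i(s_i-\theta)-\gamma\,\sw(\sigma).
\end{equation}
To \emph{execute} the instruction, choose any signing of maximum score. At each
switch $i,i+2$, insert $t_{\sigma_i},t_{\sigma_{i+2}}$ between $u_i$ and
$u_{i+1}$.

A \emph{program} is a sequence of $k\ge1$ instructions with the following two
properties. The first instruction is even and has opposite boundary signs.
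Moreover,
\begin{equation}\label{eq:growth}
 B_j\ge100R_j\qquad(1\le j\le k).
\end{equation}
Here the tokens $0,1$ have \emph{level} $0$, the tokens of instruction $j$ have
level $j$, and $R_j$ is the largest absolute value among $\theta_j$ and the
tokens of level less than $j$. A \emph{run} executes the instructions in order,
starting from the word $(0,1)$. An instruction at most doubles the length of
the word, so $N+1\le2^j$ just before instruction $j$.

\begin{proposition}\label{prop:realize}
From a program one can construct in polynomial time a sorting instance with
$2k+2$ tokens, such that to every optimal schedule there corresponds a run with
the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the final word is $(u_0,\dots,u_N)$, then the schedule has at least
$N$ swaps.
\item If the last instruction is odd and $\lambda_k=B_k\ge2^{k+3}R_k$, then one
can read off from $\OPT$, in polynomial time, whether its execution has a
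switch.
\end{enumerate}
\end{proposition}

\subsection{The instance}

Use the $d=2k+2$ tokens of levels $0,\dots,k$. Define cells and \emph{cores} by
\[
 l_j=j+1,\qquad r_j=d+1-j,\qquad \Gamma_j=\{j+2,\dots,d-j\},
\]
where $r_0$ is not used. Thus $\Gamma_{j-1}=\{l_j\}\cup\Gamma_j\cup\{r_j\}$,
and $\Gamma_k$ is a single cell. For $j\ge1$, the \emph{heavy} cell of level
$j$ is $r_j$ if instruction $j$ is odd, and $l_j$ if it is even. The other of
these two cells is \emph{light}.

Put
\[
 W=\sum_{j=1}^k6\cdot2^j\lambda_j^2B_j,\qquad
 M=\lambda_k^2W,\qquad D_j=M^{k-j}.
\]
The \emph{gaps of level $j$} are the intervals separating $l_j$ and $r_j$ from
$\Gamma_j$. Give the gap of level $0$ length $D_0$. For $j\ge1$, give the gap
at the light cell length $D_j$, and the gap at the heavy cell length
$\lambda_jD_j$. Set $X_1=1$.

The tokens $1$ and $0$ start in $l_0$ and $\Gamma_k$, respectively, and end
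exchanged. The tokens of level $j\ge1$ start and end in $l_j,r_j$. The heavy
cell starts with the token $t_\pm$ given by the first boundary sign, and ends
with the token given by the second.

\subsection{Relays}

Fix $j$, and treat the tokens in $\Gamma_j$ as an unordered \emph{pool}. A
\emph{$j$-relay} is a sequence of swaps of tokens of level at most $j$ that
takes the cells outside $\Gamma_j$ from their initial to their final contents.
Each swap must join two neighbouring cells outside $\Gamma_j$, or join the pool
to $l_j$ or $r_j$. We also require that the first and last pool swaps use
$l_j$.

There are $2j+2$ tokens of level at most $j$, and $2j+1$ cells outside
$\Gamma_j$. Hence the pool always contains exactly one such token, the
\emph{baton}. A \emph{turn} is a maximal run of pool swaps on the same side.
Odd turns are on the left and even turns on the right. The \emph{word} of the
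relay is $(u_0,\dots,u_N)$, where $u_0=0$ and $u_i$ is the baton after turn
$i$. For example, the single swap of $0$ and $1$ is a $0$-relay with word
$(0,1)$.

A $(j-1)$-relay and a signing $\sigma$ for instruction $j$ determine a
$j$-relay, their \emph{refinement}. Keep all the old swaps, letting the left
turns use $l_j$ and the right turns use $r_j$. Then add the following swaps
with the new pool.
\begin{itemize}
\item Before turn $1$, move $u_0$ into $l_j$. After turn $N$, move $u_N$ from
$l_j$ into the pool.
\item Between turns $i$ and $i+1$, move $u_i$ through the pool from one of
$l_j,r_j$ to the other.
\item If $i-1,i+1$ is a switch, exchange $t_+$ and $t_-$ during turn $i$. At
that time one of them is in the light cell and the other is in the pool.
\end{itemize}

For $0\le i\le N+1$, let $J_i$ be the period from the end of turn $i-1$ to the
start of turn $i+1$. If one of these turns does not exist, the period extends
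to the start or the end of the whole sequence. Let $Z_i$ be $l_j$ for even $i$
and $r_j$ for odd $i$. This is the cell not used by turn $i$, and it is heavy
exactly when $i\in I$. During $J_i$, its contents in the refinement follow the
\emph{itinerary}
\begin{equation}\label{eq:itinerary}
\begin{aligned}
 &u_{i-1}\to t_{\sigma_i}\to u_i &&(i\in I),\\
 &u_{i-1}\to t_{-\sigma_{i-1}}\to t_{-\sigma_{i+1}}\to u_i &&(i\notin I).
\end{aligned}
\end{equation}
We omit $u_{i-1}$ if $i\le1$, omit $u_i$ if $i\ge N$, and omit terms with an
undefined sign.

A switch $i-1,i+1$ splits turn $i$ into three turns, with successive batons
$u_{i-1},t_{\sigma_{i-1}},t_{\sigma_{i+1}},u_i$. So the word of the refinement
arises by precisely the insertions described after \eqref{eq:score}. The
refinement has $2N+\sw(\sigma)\le3\cdot2^j$ new swaps, each of difference at
most $2B_j$.

By \eqref{eq:growth},
\[
 |u_{i-1}-t_{\pm\sigma_i}|+|t_{\pm\sigma_i}-u_i|
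 =2B\mp\sigma_i(s_i-\theta).
\]
Give the new swaps at the heavy cell weight $\lambda^2$, and those at the light
cell weight $1$. Their weighted total difference is then
\begin{equation}\label{eq:standard-cost}
 c(\sigma)=\mathrm{const}
 -(\lambda^2-1)\sum_{i\in I^\circ}\sigma_i(s_i-\theta)+2B\,\sw(\sigma),
\end{equation}
where the constant does not depend on $\sigma$. Thus minimizing $c(\sigma)$ is
the same as maximizing the score.

\subsection{One level}

Let $S$ be a schedule. For a swap inside $\Gamma_{j-1}$, let $\omega D_j$ be
the total length of the level-$j$ gaps that it crosses, so that
$\omega\in\{0,1,\lambda,\lambda+1\}$. Let $c_j(S)$ be the sum of
$\omega^2|a-b|$ over these swaps.

\begin{lemma}\label{lem:level}
Suppose that the swaps of $S$ not inside $\Gamma_{j-1}$ join neighbouring cells
and form a $(j-1)$-relay. Then $c_j(S)\ge\min_\sigma c(\sigma)$. If equality
holds, then the swaps not inside $\Gamma_j$ form a $j$-relay, whose pool swaps
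are those of the refinement by a signing of maximum score.
\end{lemma}

\begin{proof}
Call a token \emph{old} if its level is less than $j$, and \emph{late} if its
level exceeds $j$. The core $\Gamma_{j-1}$ contains exactly one old token at
all times. By \eqref{eq:growth}, every swap inside it has difference at least
$0.98B$, and at least $98B$ if it moves a late token. An old token differs from
$t_\pm$ by at most $1.02B$. Write
\[
 c_j(S)=\lambda^2V_{\mathrm h}+V_{\mathrm l}+2\lambda V_{\mathrm b},
\]
where the three terms are the total differences of the swaps inside
$\Gamma_{j-1}$ that involve the heavy cell, the light cell, and both cells.

In $J_i$, the cell $Z_i$ has the same first and last contents as in
\eqref{eq:itinerary}. At each swap of turn $i$ it holds a token that is not
old, because the baton is in the opposite cell. So for $i\in I$ it makes at
least as many swaps in $J_i$ as its itinerary does.

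If the heavy cell follows \eqref{eq:itinerary} in $J_i$ for some sign, call
this sign $\sigma_i$. Complete these signs arbitrarily to a signing $\sigma$.
Call $i\in I$ \emph{good} if the heavy cell follows its itinerary and does not
swap with the light cell in $J_i$.

Suppose that $i\in I$ is not good. An additional swap or a late token raises
the total difference at the heavy cell by at least $0.9B$. A swap with the
light cell contributes at least $0.98B$ to $V_{\mathrm b}$. Hence the
contribution of $J_i$ to $\lambda^2V_{\mathrm h}+2\lambda V_{\mathrm b}$
exceeds its contribution to $c(\sigma)$ by at least
\[
 \min\{0.9\lambda^2B,\ 1.96\lambda B\}\ge19B.
\]

Now let $i\notin I$ with $1\le i\le N$, and suppose that $i-1$ and $i+1$ are
good. During $J_i$, the heavy cell first exchanges $t_{\sigma_{i-1}}$ for
$u_{i-1}$, and later exchanges $u_i$ for $t_{\sigma_{i+1}}$. At these two
moments the light cell holds $t_{-\sigma_{i-1}}$ and $t_{-\sigma_{i+1}}$,
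unless it holds a late token. By the triangle inequality, the contribution of
$J_i$ to $V_{\mathrm l}$ is at least that of its itinerary. The same is
immediate for $i\in\{0,N+1\}\setminus I$.

A light itinerary has total difference at most $4.04B$. Each index that is not
good is adjacent to two light periods at most, and $8.08B<19B$. Therefore
$c_j(S)\ge c(\sigma)$, with strict inequality unless every index is good.

In the case of equality, $\sigma$ minimizes $c$, and no swap counted in
$c_j(S)$ is made by a cell outside its periods. The light cell makes no extra
stop either. On a step between an old token and $t_\pm$, two swaps would have
total difference at least $1.96B$. Between $t_+$ and $t_-$, only an old token
could be visited without extra cost, and at that time the baton is in the heavy
cell. Both cells thus follow \eqref{eq:itinerary}. The order of their swaps is
forced, because a token must enter the pool before it can be taken from it.
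\end{proof}

\subsection{All levels}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Let $S$ be optimal. We prove by induction on $j$ that its swaps not inside
$\Gamma_j$ join neighbouring cells and form a $j$-relay, whose word arises from
a run of the first $j$ instructions.

For $j\ge1$, put $c^*=\min_\sigma c(\sigma)$. For $j=0$, let $c_0(S)$ be the
total difference of the swaps at $l_0$, and put $c^*=1$. Then $c_0(S)\ge1$,
with equality only for the single swap of $0$ and $1$. This replaces
Lemma~\ref{lem:level} in the first step.

Let $c_{\mathrm{out}}$ be the cost of the swaps of $S$ that cross a gap of
level less than $j$. Starting from the $(j-1)$-relay of $S$, or from the single
swap if $j=0$, refine repeatedly by signings of maximum score. The resulting
$k$-relay is a schedule. For $j<k$ it shows that
\[
 \OPT\le c_{\mathrm{out}}+D_j^2c^*+WD_{j+1}^2
 <c_{\mathrm{out}}+D_j^2c^*+D_jD_{j+1}.
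\]
On the other hand, $S$ costs at least $c_{\mathrm{out}}+D_j^2c_j(S)$. It costs
at least $D_jD_{j+1}$ more if some swap crosses gaps of both levels $j$ and
$j+1$. Since $c_j(S)$ and $c^*$ are integers and $c_j(S)\ge c^*$, we conclude
that $c_j(S)=c^*$ and that no such swap occurs. For $j=k$ the same comparison
holds without the terms containing $D_{j+1}$. Lemma~\ref{lem:level} completes
the induction.

Every turn contains a swap, which proves (i). For (ii), let $(u_0,\dots,u_N)$
be the word before the last instruction, and write $B=B_k=\lambda_k$. The left
gap of level $k$ carries $N+1$ swaps of an old token with $t_\pm$, and
$\sw(\sigma)$ swaps of $t_+$ with $t_-$. The right gap carries $N-1$ swaps of
the first kind. Hence
\[
 \bigl|V_{\mathrm l}-V_{\mathrm h}-2B(1+\sw(\sigma))\bigr|\le4R_kN<B,
 \qquad
 V_{\mathrm l},V_{\mathrm h}\le6\cdot2^kB<B^2 .
\]
All other gaps have lengths divisible by $B^2$, so
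$\OPT\equiv V_{\mathrm l}+B^2V_{\mathrm h}\pmod{B^4}$. This determines
$V_{\mathrm l}$ and $V_{\mathrm h}$, and therefore $\sw(\sigma)$.
\end{proof}

\section{Markers}\label{sec:markers}

It remains to write programs. Here we combine instructions into three
operations on a sequence of distinguished sums.

\subsection{Profiles and probes}

The \emph{profile} of a word is the sequence $(s_1,s_3,\dots,s_N)$. An odd
instruction inserts the entry $\theta$ into the profile at each switch. An even
instruction replaces $s_{i+1}$, at each switch $i,i+2$, by two entries within
$0.02B$ of $\sigma_iB$ and $\sigma_{i+2}B$.

All our programs begin with the even instruction with $\theta=0$, $B=100$,
$\lambda=10$ and boundary signs $-,+$. It produces the profile $(-100,101)$,
and these two end entries will never be replaced.

If $\lambda=B$, then $\gamma<1$. Provided that no $s_i$ with $i\in I^\circ$
equals $\theta$, the best signing then has
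$\sigma_i=\operatorname{sign}(s_i-\theta)$ on $I^\circ$. Indeed, correcting a
sign gains at least $2$ and adds at most two switches. A \emph{probe at
$\theta$}, for $\theta$ not in the profile, is an odd instruction with
$\lambda=B$ whose boundary signs are those of $-100-\theta$ and $101-\theta$.
It inserts $\theta$ between every two consecutive entries that lie on opposite
sides of $\theta$. Unless we say otherwise, its scale is the least one allowed
by \eqref{eq:growth}.

An even integer is \emph{fresh} if it is at distance more than $4$ from every
sum of two tokens introduced so far. After $j$ instructions, only $O(j^2)$ even
integers are not fresh.

We shall declare certain fresh thresholds to be \emph{markers}, and retire each
marker once it has been used. The \emph{text} is the subsequence of the profile
formed by the current markers. We maintain three conditions.
\begin{enumerate}[label=(M\arabic*)]
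\item If $v$ is a marker, then no entry other than $v$ lies in $[v-2,v+2]$.
\item Every occurrence of a marker has a larger neighbour in the profile.
\item No two occurrences of markers are adjacent in the profile.
\end{enumerate}
The second instruction is always a probe at $10$. It gives the profile
$(-100,10,101)$, and we declare $10$ to be the first marker.

Every later entry will be a fresh threshold, a number $v'\pm2$ for a marker
$v'$ that is being retired, or a large entry made by an even instruction. So
(M1) holds automatically. A probe preserves (M2) and (M3) for the existing
markers, because it inserts only intermediate values.

\subsection{Bursts}

A single threshold cannot select a marker from the middle of the range of
values. Three instructions can.

\begin{lemma}\label{lem:burst}
Let $v$ be a marker, and let $B$ be a multiple of $10^6$ such that $B/10^6$ is
an allowed scale for a probe at $v-2$. There are three instructions, the last
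of scale $B$, that insert some entries $v\pm2$ and turn each occurrence of $v$
into a \emph{site}
\[
 (B,-B,-B,B)\qquad\text{or}\qquad(B,-B,v,-B,B).
\]
Here $\pm B$ denotes a \emph{large} entry within $0.02B$ of that value. The
first form arises if the occurrence had exactly one larger neighbour. No other
entry of the original profile changes.
\end{lemma}

\begin{proof}
Probe at $v-2$ with scale $B'=B/10^6$, and then at $v+2$ with scale $10^3B'$.
Let their tokens be $a_\pm$ and $b_\pm$. By (M1), the smaller neighbour of each
entry $v+2$ is now $v$ or $v-2$. By (M2), each occurrence of $v$ has one or two
neighbours $v+2$.

In the word, the token $b_-$ of an entry $v+2$ faces its smaller neighbour. The
token $a_+$ of an entry $v-2$ faces its larger neighbour. So an even sum $s_i$
that joins $v$ to $v+2$ is at most $b_-+0.01B'$. The other even sums containing
$b_-$ equal $b_-+a_+\ge b_-+0.99B'$. The remaining even sums are at least
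$-2.02B'$.

Apply the even instruction with $\lambda=B$, scale $B$, positive boundary
signs, and a threshold within $1$ of $b_-+B'/2$. It gives the sign $-1$ exactly
to the sums that join $v$ to $v+2$. Hence $(v,v+2)$ and $(v+2,v)$ become the
first kind of site when $v$ has only this one larger neighbour, and
$(v+2,v,v+2)$ becomes the second kind. These groups are disjoint, since each
entry $v+2$ has only one smaller neighbour.
\end{proof}

We call this a \emph{burst} of $v$ at scale $B$, and it retires $v$. When we
burst two markers in succession, we use the scales $B$ and $10^9B$. The second
burst may insert small entries into the sites of the first, and we include them
in those sites. Likewise, entries that later probes insert next to large
entries are included in the site.

By (M3), each site is separated from every other site, and from every remaining
marker, by an entry that was present before the bursts. In particular, bursts
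preserve (M2) and (M3).

\subsection{Expansion and merging}

In the next three lemmas, $B$ is taken large enough that the indicated
intervals contain the required fresh values.

\begin{lemma}[Expansion]\label{lem:expand}
Suppose that every occurrence of the marker $v$ has exactly one larger
neighbour, and let $\rho\ge1$. With $2\rho+3$ instructions we can replace each
$v$ in the text by $v_1\cdots v_\rho v_\rho\cdots v_1$, where the $v_i$ are new
markers. Each new occurrence again has exactly one larger neighbour.
\end{lemma}

\begin{proof}
Burst $v$ at scale $B$, and probe at $2\rho$ fresh values in $[-B/2,-B/4]$.
Before these probes, the only entries below $-B/4$ are the middle pairs of the
sites. So each site receives the new values in decreasing order before its
middle pair, and in increasing order after it. Declare every second value to be
a marker.
\end{proof}

\begin{lemma}[Merging]\label{lem:merge}
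Given one or two markers, we can replace each of their occurrences in the text
by four occurrences of one new marker. For one marker, this takes four
instructions.
\end{lemma}

\begin{proof}
Burst the given markers, the first at scale $B$. The entries above $B/4$ are
the positive large entries. There are two in each site, and no two of them are
adjacent. A probe at a fresh $w\in[B/4,B/2]$ inserts $w$ on both sides of each.
Declare $w$ to be a marker; it satisfies (M2) and (M3).
\end{proof}

\subsection{Gates}

The last operation uses a large penalty $\gamma$ to count.

\begin{lemma}[Gate]\label{lem:gate}
Let $v,z$ be distinct markers, and let $1\le h\le16$. Suppose that every $v$ in
the text lies between two occurrences of $z$, and that at most $16$ occurrences
of $v$ lie between any two consecutive occurrences of $z$. A bounded number of
instructions has the following effect on the text, in every run. Whenever two
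consecutive occurrences of $z$ have at least $h$ occurrences of $v$ between
them, a new marker $w$ appears at the place of each of the two. All occurrences
of $v$ and $z$ disappear, and nothing else changes.
\end{lemma}

\begin{proof}
Put $K=10^{13}$ and $H=KB$. Burst $v$ at scale $B$, and $z$ at scale
$B'=10^9B$. Probe at $K$ fresh values in $[B/2,(1+10^{-4})B/2]$, and then at
$K$ fresh values in $[-B'/2,-B'/4]$. Finally, let $w$ be the least positive
fresh integer.

Call an entry \emph{small} if it is neither large nor the threshold of one of
these $2K$ probes. The small entries, the number $w$, and the length of the
profile all have bounds independent of $B$. Choose $B$ so large that the
absolute values of the small entries sum to at most $B$, and that $w$ times the
length of the profile is at most $B$.

Each positive large entry is now the middle of a \emph{hump} of $2K+1$ positive
entries, with sum between $H$ and $1.001H$. Every site has two humps. In a
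$z$-site, call the part between the two humps a \emph{pit}. The negative probes
insert entries only into pits. Each pit receives at least $2K$ of them, so its
sum is at most $-10^8H$.

The pits cut the rest of the profile into \emph{stretches}. The two outer
stretches have at most one hump each. An inner stretch that contains $m$ sites
of $v$ has $2m+2$ humps, and its other entries have total absolute value at
most $34B$.

Give the entry $s_i$ the weight $s_i-w$. An inner stretch has weight at least
$(2m+1.9)H$. A set of entries that lies in one stretch and its adjacent pits,
and meets $n$ humps, has weight at most $(n+0.1)H$.

Apply an odd instruction with threshold $w$, negative boundary signs, and
penalty
\[
 \gamma=(2h+1)H.
\]
To obtain this penalty, take the least $\lambda\ge10$ for which the scale
$\gamma(\lambda^2-1)/2$ is allowed. Up to an additive constant, the score of a
signing is
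\[
 2\sum_{\text{maximal positive runs}}(\text{weight of the run}-\gamma).
\]
In a best signing, every positive run has weight at least $\gamma$. No run
contains a whole pit, since removing the pit would gain at least
$10^8H-\gamma>0$ in the sum above. So each run meets exactly one stretch. It
cannot meet an outer stretch, or an inner stretch with $m<h$, since its weight
would then be less than $\gamma$.

Consider an inner stretch with $m\ge h$. Taking the whole stretch as one run
contributes at least $(2m+1.9)H-\gamma>0$. Two or more runs contribute at most
$(2m+2.1)H-2\gamma$. One run that misses a hump contributes at most
$(2m+1.1)H-\gamma$. Therefore exactly one run meets this stretch, and it meets
the first and the last hump.

The two switches of this run lie inside the two bounding $z$-sites, as
required. Its first and last entries exceed $w$, since otherwise shortening the
run would improve the score. Thus $w$ satisfies (M2). The insertions are
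interior to sites, so (M3) holds and the other markers are unaffected.
\end{proof}

The parameters in all these operations depend only on earlier instructions, and
not on the run. The profile after $j$ instructions has at most $2^j$ entries.
Hence each requirement on $B$ is met with only polynomially many more bits than
the preceding tokens have, where the polynomial depends only on the number of
instructions. A program made of polynomially many operations, with $\rho$
polynomially bounded, can thus be written down in polynomial time.

\section{Two programs}\label{sec:programs}

We finish by proving the two parts of Proposition~\ref{prop:sorting}.

\subsection{Long schedules}

\begin{proof}[Proof of Proposition~\ref{prop:sorting}\textup{(a)}]
Put $m=\lfloor(d-6)/8\rfloor$. After the first two instructions, apply
Lemma~\ref{lem:merge} to the current marker $m$ times. The program has $4m+2$
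instructions, and its final text has length $4^m$. The final profile also has
its two end entries, so $N\ge2\cdot4^m$. Proposition~\ref{prop:realize} gives
an instance with $8m+6$ tokens in which every optimal schedule has at least
\[
 2\cdot4^m\ge2^{(d-9)/4}
\]
swaps.

To reach exactly $d$ tokens, append cells that hold the same new tokens at the
start and at the end. Make every new gap longer than $\OPT$. No optimal
schedule uses these cells.
\end{proof}

\subsection{Evaluating a formula}

\begin{proof}[Proof of Proposition~\ref{prop:sorting}\textup{(b)}]
Deciding the truth of a formula
\[
 \Psi=Q_1x_1\cdots Q_nx_n\,\varphi,\qquad Q_i\in\{\exists,\forall\},
\]
with $\varphi$ in conjunctive normal form is PSPACE-complete~\cite{SM}. We
write a program for $\Psi$ in four stages.

\medskip\noindent\emph{The tree.}
Let $A_0$ be the first marker. For $i=0,\dots,3n$, use Lemma~\ref{lem:expand}
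to make the replacement
\[
 A_i\longmapsto E_i\,A_{i+1}\,C_i\,\overline{C_i}\,A_{i+1}\,\overline{E_i}.
\]
Here $E_i$ and $C_i$ are strings of distinct new markers, and a bar denotes
reversal. Then retire $A_{3n+1}$. The text now describes a binary tree of depth
$3n$. A node of depth $i$ is enclosed by its \emph{ends} $E_i,\overline{E_i}$,
and its \emph{centre} $C_i\overline{C_i}$ lies between its children.

We shall use polynomially many gates, each consuming at most two of these
markers. Take $E_i$ and $C_i$ long enough to supply them all. From $E_i$ we
always use the innermost unused marker.

Each node of depth $3i-3$ has eight descendants of depth $3i$. From left to
right, give them the values
\[
 x_i=\ast,\ 0,\ 0,\ 1,\ 1,\ 0,\ 0,\ \ast .
\]
The value $\ast$ makes both literals of $x_i$ false. Call a node of depth $3i$
\emph{true} if $Q_{i+1}x_{i+1}\cdots Q_nx_n\,\varphi$ holds under the values
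along its branch. Since $\varphi$ is monotone in its literals, a true
descendant with $x_i=\ast$ forces all eight descendants to be true.
Consequently, if $Q_i=\exists$, a node of depth $3i-3$ is true exactly when at
least one of its eight descendants is true. If $Q_i=\forall$, it is true
exactly when at least six are.

\medskip\noindent\emph{The literals.}
Say that a marker \emph{flags} a set $U$ of nodes of depth $i$ if it occurs
once or twice in the centre of each node of $U$, and nowhere else. An unused
marker of $C_i$ flags all nodes of depth $i$.

Suppose that $v$ flags $U$ at depth $i$, and let $z$ be an unused marker of
$C_{i'}$ with $i'>i$. The gate for $v,z$ with $h=1$ flags, for each node of
$U$, the two descendants of depth $i'$ that are nearest to its centre.

With $v$ in $C_{3i-3}$ and $z$ in $C_{3i}$, we thus flag the nodes of depth
$3i$ with $x_i=1$. With $v$ in $C_{3i-2}$ instead, we flag those with $x_i=0$.
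Taking $i'=i+1$ passes a flag from each node to both of its children. For every
occurrence of a literal in $\varphi$, we obtain in this way a separate marker
that flags the leaves where the literal is true.

\medskip\noindent\emph{The connectives.}
Say that a marker \emph{records} a set $U$ of nodes of depth $i$ if it occurs
exactly twice in each node of $U$, inside all unused markers of its ends, and
nowhere else.

Suppose that $v$ occurs only inside the unused ends of nodes of depth $i$, at
most $16$ times in each node, and take $z$ from $E_i$. The gate for $v,z$ then
records the nodes that contain at least $h$ occurrences of $v$.

With $h=1$, this turns each flag on the leaves into a record. Given two records
on the leaves, merge them by Lemma~\ref{lem:merge}. Each leaf then contains
$0$, $8$, or $16$ occurrences of the new marker. A gate with $h=1$ records the
union, and a gate with $h=16$ records the intersection. Following the structure
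of $\varphi$, we obtain a record of the true leaves.

\medskip\noindent\emph{The quantifiers.}
For $i=n,\dots,1$, suppose that $v$ records the true nodes of depth $3i$. Take
$z$ from $E_{3i-3}$, with $h=1$ if $Q_i=\exists$ and $h=12$ if $Q_i=\forall$.
This gate records the true nodes of depth $3i-3$. The final marker therefore
occurs in the text if and only if $\Psi$ is true, in every run.

\medskip
Burst this marker at a scale $B$, and end the program with a probe at a fresh
value in $[B/4,B/2]$. Give this probe a scale $B_k\ge2^{k+3}R_k$. Its execution
has a switch if and only if $\Psi$ is true. By
Proposition~\ref{prop:realize}(ii), the value $\OPT$ of the associated sorting
instance decides $\Psi$.
\end{proof}

Theorems~\ref{thm:length} and~\ref{thm:pspace} are now proved.

\end{document}
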